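\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathscr V}
\newcommand{\So}{S^{\circ}}
\newcommand{\Car}{\mathbf C}
\newcommand{\Fol}{\mathsf{Fol}_d(\PP^n)}
\newcommand{\PB}{\mathsf{PB}(S,K,e)}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dv}{div}

\title{Stability of pull-backs of foliations on rational surfaces}
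\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the pull-backs of foliations with movable canonical class on a complete toric surface, under rational maps of arbitrary degree, fill an irreducible component of the space of codimension one foliations on $\PP^n$, $n\ge3$. We also prove a stability theorem for pull-backs from any smooth rational surface, in which the map need not be generic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Pull-backs from surfaces are a classical source of irreducible components of the space of codimension one holomorphic foliations on $\PP^n$. Cerveau, Lins Neto and Edixhoven \cite{CLE} proved that general pull-backs from $\PP^2$ are stable under deformation. There are extensions to branched maps \cite{CS}, to weighted projective planes when $n\ge4$ \cite{GMQV}, and to other ambient varieties \cite{Per}. The maps in these works have base loci of codimension at least three. Maps to other toric surfaces have base loci of codimension two, and the corresponding pull-backs were studied to first order in \cite{GMV}. By reduction to positive characteristic, Mendson and Pereira \cite[Theorems 11.9 and 11.10]{MP} obtained components made of pull-backs from $\PP^1\times\PP^1$ under two pencils of hyperplanes, and from $\PP(1,1,2)$ under maps of the lowest degree. The fibres of their maps form foliations of degree one, and their proof depends on the classification of such foliations.

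We remove the restrictions on the degree and on the toric surface. Let $S$ be a complete toric surface with torsion-free class group, and let $K$ be a non-trivial effective class without fixed components. Theorem \ref{T:toric} concerns the pull-backs of the foliations on $S$ with canonical class $K$ under maps $\PP^n\dashrightarrow S$ of any prescribed positive degrees. It says that they form an irreducible component if, and only if, no one-parameter subgroup of the torus preserves all these foliations on $S$. For $\PP^1\times\PP^1$ this settles all degrees and all normal bundles $\OO(a,b)$ with $a,b\ge2$: we get a component exactly when $(a,b)\ne(2,2)$ (Corollary \ref{C:P1P1}). Theorem \ref{T:general} treats an arbitrary smooth rational surface and every map which, outside a set of codimension two, is flat and surjective with reduced and connected fibres. There $K$ must exceed a bound that depends only on the surface. Canonical classes with fixed components are not treated here.

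The starting point is the observation of \cite{MP} that the kernel of the $p$-curvature deforms along with a pull-back. In the first part we show that the deformed kernel remains $p$-closed, by differentiating the Cartier transform with respect to the $p$-th roots of the coefficients of the foliation. In the second part we use a theorem of Andr\'e to turn this information into first integrals in characteristic zero.

\section{Conventions}

This section fixes the notation and lists the facts about positive characteristic that we use.

\subsection{Foliations}
We always assume $n\ge 3$. The space $\Fol$ consists of the classes of integrable forms $\omega\in H^0(\PP^n_{\C},\Omega^1(d+2))$ without codimension one zeros.

The letter $S$ denotes a normal projective surface, and $\So$ a smooth open subset with finite complement. Divisors, line bundles and their sections are taken on $\So$. Given a line bundle $N$, we set $K=K_S\otimes N$ and
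\[
V_N=H^0(\So,\Omega^1\otimes N)=H^0(\So,T_S\otimes K).
\]
An element $\beta\in V_N$ without codimension one zeros defines a foliation with normal bundle $N$ and canonical bundle $K$. An \emph{integrating factor} for $\beta$ is a non-zero $h\in H^0(N)$ such that $\beta/h$ is closed. The equation $h\,d\beta=dh\wedge\beta$ is bilinear, so the forms admitting an integrating factor make up a closed subset of $V_N$.

\subsection{Positive characteristic}\label{SS:charp}
Over an algebraically closed field of characteristic $p$, the Cartier operator $\Car$ acts on closed rational forms. It is multiplicative, it commutes with pull-backs, and its kernel consists of the exact forms. Moreover $\Car(f^p\eta)=f\Car(\eta)$, $\Car(df/f)=df/f$, and
\begin{equation}\label{E:Cartier}
\Car(\eta)(u)^p=\eta(u^p)-u^{p-1}(\eta(u))
\end{equation}
for every closed $1$-form $\eta$ and every vector field $u$.

Let $\omega$ define a codimension one foliation $\F$ which is not $p$-closed, and let $v$ be a rational vector field tangent to $\F$ with $\omega(v^p)\neq0$. The following facts are in \cite[Section 4]{MP}.
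\begin{enumerate}
\item The form $\eta=\omega/\omega(v^p)$ is closed, and $\theta=\Car(\eta)$ satisfies $\theta(v)=1$.
\item The vector fields $u\in T_\F$ with $u^p\in T_\F$ form a distribution $\V$, the kernel of the $p$-curvature. One has $T_\V=T_\F\cap\ker\theta$.
\item The greatest common divisor of the local sections $\omega(u^p)$, $u\in T_\F$, is an effective divisor $\Delta_\F$, congruent to $\dv\omega(v^p)$ modulo $p$. On a surface it belongs to $|N\otimes K^p|$. On $\PP^n$ its degree is $d+2+p(d+2-\deg N_\V)$.
\end{enumerate}

\subsection{Generic reductions}
Consider complex data defined over a finitely generated subring $R\subset\C$. We freely invert elements of $R$, so $R$ may be assumed smooth over $\Z$. A \emph{generic reduction} is the base change to the residue field $\kappa$ of a minimal prime over $pR$. We say that a property holds \emph{for almost every $p$} if it holds for all generic reductions of large characteristic. For instance, the formation of a given space of sections commutes with reduction for almost every $p$.

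\part{The kernel of the $p$-curvature in families}

\section{General foliations on surfaces}

Here we isolate two properties of foliations on surfaces in characteristic $p$, and check them for generic members of suitable linear systems.

\subsection{Variation of the Cartier transform}
Let $\G$ be a foliation on $\So$, defined over a finitely generated field $\kappa$ of characteristic $p$ and not $p$-closed. Choose $v$ over $\kappa$, and define $\eta$ and $\theta$ as in Subsection \ref{SS:charp}. By \eqref{E:Cartier}, their coefficients in \'etale coordinates satisfy
\begin{equation}\label{E:coeff}
\theta_i^p=-\partial_i^{p-1}\eta_i .
\end{equation}
The form $\theta$ is therefore defined over $\kappa^{1/p}$. A derivation $\delta$ of $\kappa^{1/p}$ vanishes on $\kappa$, so it acts on functions and forms defined over $\kappa^{1/p}$ through their coefficients. Since $\theta(v)=1$, the form $\delta\theta$ vanishes on $v$ and is a multiple of $\eta$.

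\begin{dfn}\label{D:general}
The foliation $\G$ is \emph{$p$-general} if
\begin{enumerate}
\item all the coefficients of $\Delta_\G$ over $\overline\kappa$ are smaller than $p$; and
\item there are derivations $\delta,\delta'$ of $\kappa^{1/p}$ such that $\delta'\theta\ne0$ and the rational function $\delta\theta/\delta'\theta$ has non-zero differential.
\end{enumerate}
\end{dfn}

Replacing $v$ by $fv$ replaces $\theta$ by $\theta/f$, so the choice of $v$ plays no role.

\subsection{Linear systems containing logarithmic forms}
For $\PP^2$ and for Hirzebruch surfaces, the reducedness of $\Delta_\G$ was studied by Mendson \cite{Men}. We obtain both conditions by specializing to logarithmic forms.

\begin{assumption}\label{A:log}
The complex surface $\So$ carries a simple normal crossing divisor $D$ such that
\begin{enumerate}
\item the components of $D$ generate $\Pic(\So)$;
\item $\Omega^1(\log D)$ is generated by forms $\alpha_i=df_i/f_i$, $1\le i\le r$, where the $f_i$ are units on $\So-D$;
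\item $N=\OO(D)\otimes M$, with $M$ non-trivial and globally generated.
\end{enumerate}
Moreover, some element of $V_N$ has no integrating factor.
\end{assumption}

A general section of $\Omega^1(\log D)\otimes M\subset\Omega^1\otimes N$ has isolated zeros and non-zero residues. Hence a general $\beta\in V_N$ has no codimension one zeros.

\begin{prop}\label{P:general}
Under Assumption \ref{A:log}, the foliation defined by a very general $\beta\in V_N$ is $p$-general for almost every $p$, whatever the ring of definition.
\end{prop}

\begin{proof}
Let $R_0$ be a ring of definition for the data and for a basis of $V_N$. Take $\beta$ with coordinates $a=(a_j)$ algebraically independent over $R_0$. For large $p$, enlarging $R_0[a]$ replaces $\kappa$ by a separable extension, to which derivations extend. So we may take $R=R_0[a]$. Then $\kappa=\kappa_0(a)$, where $\kappa_0$ comes from $R_0$, and $\beta$ is the generic point of $V_N$ over $\kappa_0$. Put $\mathsf k=\overline{\kappa_0}$.

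Let $s$ be an equation of $D$, and $s_M$ a rational section of $M$ with divisor supported on $D$. For $\phi\in H^0(M)$ put $\alpha_0=d\log(\phi/s_M)$. Then $\nabla\phi=\phi\alpha_0$ is a section of $\Omega^1(\log D)\otimes M$, linear in $\phi$. For $\lambda,\mu\in\mathbb A^{r+1}$ set
\[
\eta_\lambda=\sum_{i=0}^r\lambda_i\alpha_i,\qquad
\beta_{\lambda,\phi}=s\phi\,\eta_\lambda\in V_N,\qquad
P_{\lambda,\mu}(\phi)=s\phi\,\eta_\lambda\wedge\eta_\mu\in H^0(K).
\]
Both $\beta_{\lambda,\phi}$ and $P_{\lambda,\mu}(\phi)$ are linear in $\phi$.

\emph{Step 1: the linear system defined by $P_{\lambda,\mu}$.}
We first work over $\C$. For general $(\lambda,\mu)$, the map $P=P_{\lambda,\mu}$ is proportional to $\phi\mapsto s(\nabla\phi+\phi\alpha)\wedge\alpha'$, where $\alpha,\alpha'$ are general combinations of $\alpha_1,\dots,\alpha_r$. The logarithmic form $\alpha'$ has isolated zeros, and $d(\phi_1/\phi_2)\wedge\alpha'\ne0$ for suitable $\phi_1,\phi_2$. Any fixed component of the image of $P$ lies in the zero set of $\phi_2P(\phi_1)-\phi_1P(\phi_2)$, a curve which does not depend on $\alpha$. On each component of this curve pick a point where $\alpha'\neq0$, and pick $\phi$ not vanishing at these points. For general $\alpha$, the section $P(\phi)$ does not vanish there either.

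Thus the image of $P$ has no fixed component, and by Bertini's theorem its general member is reduced. These conditions are constructible, so over $R_0$ they hold outside a hypersurface $Q(\lambda,\mu)=0$. For large $p$ the polynomial $Q(\mu^p,\mu)$ is non-zero over $\mathsf k$. Hence they hold over $\mathsf k$ for general $\mu$ and $\lambda=\mu^p=(\mu_0^p,\dots,\mu_r^p)$.

\emph{Step 2: the first condition.}
Regard $\beta\in V_N$ as a twisted vector field $v$, and put $h(\beta)=\beta(v^p)\in H^0(N\otimes K^p)$. This is a polynomial function of $\beta$. At the geometric generic point write $\dv h=\Delta'+pZ$, where $\Delta'$ and $Z$ are effective and the coefficients of $\Delta'$ are smaller than $p$. We must show that $Z=0$.

Being Galois invariant, $Z$ is defined after base change by a power $V'\to V_N$ of the Frobenius morphism. Let $\mathscr Z\subset V'\times\So$ be its closure. For every $\mathsf k$-point $\beta$ with $h(\beta)\ne0$, the divisor $\mathscr Z_\beta$ is linearly equivalent to $Z$, and $p\mathscr Z_\beta\le\dv h(\beta)$.

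Fix a general $\mu$ and put $\lambda=\mu^p$. Then $\Car(\eta_\lambda)=\eta_\mu$, and \eqref{E:Cartier} gives
\[
h(\beta_{\lambda,\phi})=s\phi\,\eta_\mu(v)^p=\pm s\phi\,P(\phi)^p .
\]
For general $\phi$ the divisor of $s\phi$ is reduced, so $\mathscr Z_{\beta_{\lambda,\phi}}\le\dv P(\phi)$. By Step 1 the hypersurface $\{(\phi,x):P(\phi)(x)=0\}$ is irreducible, and $\dv P(\phi)$ is reduced. Therefore $\mathscr Z_{\beta_{\lambda,\phi}}$ is either $0$ or $\dv P(\phi)$ for general $\phi$.

In the first case $Z=0$. In the second case $Z\in|K|$, so the generic $\beta$ has $h(\beta)=h'\rho^p$ with $h'\in H^0(N)$ and $\rho\in H^0(K)$. Then $h'=\beta((v/\rho)^p)$ is an integrating factor. For large $p$ this contradicts Assumption \ref{A:log}.

\emph{Step 3: the second condition.}
Put $b_j=a_j^{1/p}$. By \eqref{E:coeff}, $\theta$ is a family of rational forms on $\So$, depending rationally on $b$ and defined wherever $h\ne0$. For a constant vector field $w$ in the variables $b$, write $\partial_w\theta=g_w\eta$. We need $g_{w'}dg_w-g_wdg_{w'}\neq0$ at the generic point, for two coordinate directions $w,w'$. By bilinearity and specialization, it is enough to check this at one $\mathsf k$-point for one pair of directions.

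Fix a general $\phi$ in characteristic zero, and restrict to the subspace $\{\beta_{\lambda,\phi}\}$ parametrized by $\mu=\lambda^{1/p}$. On it
\[
\theta=\frac{\eta_\mu}{\eta_\mu(v)},\qquad
\partial_w\theta=\frac{i_v(\eta_\mu\wedge\eta_w)}{\eta_\mu(v)^2},\qquad
\frac{g_w}{g_{w'}}=\frac{\eta_\mu\wedge\eta_w}{\eta_\mu\wedge\eta_{w'}} .
\]
We may assume $\alpha_1\wedge\alpha_2\neq0$ and write $\alpha_0=A_1\alpha_1+A_2\alpha_2$. Since $\alpha_0$ has a pole outside $D$, one of the $A_i$, say $A_2$, is not constant. So $dA_2\ne0$ for large $p$. If $\eta_w=\alpha_0$ and $\eta_{w'}=\alpha_2$, the last quotient equals $A_2$ when $\eta_\mu=\alpha_1$. It therefore has non-zero differential for general $\mu$.
\end{proof}

\section{Deformations of pull-backs}

In this section we prove that the kernel of the $p$-curvature of a deformed pull-back is $p$-closed.

Let $\pi:\PP^n\dashrightarrow\So$ be a rational map which is a smooth morphism outside a set of codimension two. Write $\pi^*N=\OO(d+2)$ and $\pi^*K=\OO(\ell)$. For $\omega\in H^0(\Omega^1_{\PP^n}(d+2))$ set
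\[
W(\omega)=\{\Theta\in H^0(\Omega^2_{\PP^n}(d+2-\ell)):\Theta\wedge\omega=0\}.
\]
The morphism $\pi^*K_S\to\Omega^2_{\PP^n}$ is a twisted $2$-form $\Theta_0$ without codimension one zeros. It belongs to $W(\pi^*\beta)$ for every $\beta\in V_N$.

Steps 1 and 2 below are versions of \cite[Lemma 6.3 and Theorem 7.3]{MP}. The new point is Step 3.

\begin{prop}\label{P:pclosed}
Let $\pi$ be as above and defined over a finitely generated field $\kappa$ of characteristic $p$. Let $\beta$ define a $p$-general foliation $\G$, and let $\omega_t$ be a deformation of $\omega_0=\pi^*\beta$ over $\kappa[[t]]$. Assume that $\omega_t$ lifts to an integrable form over $\mathrm W_2(\overline\kappa)[[t]]$, where $\mathrm W_2$ denotes Witt vectors of length two, and that $\dim W(\omega_0)=1$. Then $W(\omega_t)$ has dimension one over $E=\kappa((t))$, and its generator defines a $p$-closed foliation of codimension two.
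\end{prop}

\begin{proof}
Let $z_1,\dots,z_n$ be affine coordinates. Choose a rational vector field $v_\G$ defining $\G$ and lift it to a rational vector field $v_0$ on $\PP^n$. Extend $v_0$ to a vector field $v$ with $\omega_t(v)=0$ and coefficients in the valuation ring $\kappa[[t]][z]_{(t)}$. Since $\omega_0(v_0^p)=\pi^*(\beta(v_\G^p))\ne0$, the foliation $\F$ defined by $\omega_t$ over $\overline E$ is not $p$-closed. Let $\eta$, $\theta$ and $\V$ be as in Subsection \ref{SS:charp}.

\emph{Step 1: $\V$ is defined over $E$.}
The specialization of $\Delta_\F$ at $t=0$ is effective. Modulo $p$ it is congruent to $\dv\omega_0(v_0^p)$, hence to $\pi^*\Delta_\G$. The coefficients of $\pi^*\Delta_\G$ are smaller than $p$, because $\pi$ is smooth in codimension one. Consequently
\[
\deg\Delta_\F\ge\deg\pi^*\Delta_\G=d+2+p\ell ,
\]
that is, $\deg N_\V\le d+2-\ell$. So $\V$ is defined by an element of $W(\omega_t)\otimes\overline E$. By semicontinuity $\dim W(\omega_t)\le1$. Hence $W(\omega_t)$ is a line and its generator defines $\V$.

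\emph{Step 2: $\theta\wedge d\theta=0$.}
The form $\theta=\sum\theta_idz_i$ is defined over $E^{1/p}\subset\overline\kappa((\tau))$, where $\tau^p=t$. We have $\eta=\sum\theta_i^pz_i^{p-1}dz_i+df$ for some $f$. By assumption $\eta$ has an integrable lift over $\mathrm W_2(\overline\kappa)((\tau))$. After choosing lifts of $\theta_i$ and $f$, we can write it as
\[
\tilde\eta=\sum\tilde\theta_i^{\,p}z_i^{p-1}dz_i+d\tilde f+p\xi .
\]
Then $d\tilde\eta=p\,\Xi$, where $\Xi=\sum\theta_i^{p-1}d\theta_i\wedge z_i^{p-1}dz_i+d\xi$. Note that $\Car(\Xi)=d\theta$. The integrability of $\tilde\eta$ gives $\eta\wedge\Xi=0$, and applying $\Car$ we get $\theta\wedge d\theta=0$.

\emph{Step 3: a first integral of $\V$.}
Let $\delta$ be a derivation of $\kappa^{1/p}$, extended coefficientwise to $E^{1/p}=\kappa^{1/p}((\tau))$. It annihilates everything defined over $E$. The form $\theta$ vanishes on $T_\V$ and $\theta(v)=1$. By Step 1, $\delta\theta$ vanishes on $T_\V$ and on $v$. Hence $\delta\theta=g_\delta\eta$ for some rational function $g_\delta$.

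Let $u$ be a rational section of $T_\V$ defined over $E$. By Step 2,
\[
L_u\theta=c\,\theta,\qquad c=-\theta([u,v]).
\]
The function $-c$ is the coefficient of $v$ in the decomposition of $[u,v]$ along $T_\F=T_\V\oplus\langle v\rangle$, so it is defined over $E$. Applying $\delta$ gives $L_u(g_\delta\eta)=c\,g_\delta\eta$. As $L_u\eta=0$, we obtain $u(g_\delta)=c\,g_\delta$. It follows that every quotient $g=g_\delta/g_{\delta'}$ is a first integral of $\V$.

Take $\delta,\delta'$ as in Definition \ref{D:general}. By \eqref{E:coeff}, $\theta$ specializes at $\tau=0$ to $\pi^*\theta_\G$, where $\theta_\G$ is the form attached to $v_\G$. So $g$ specializes to the pull-back of $\delta\theta_\G/\delta'\theta_\G$. This function has non-zero differential and $\G$ is not $p$-closed, so $v_\G$ does not annihilate it. Therefore $v(g)\neq0$, and $T_\V=T_\F\cap\ker dg$. In particular $T_\V$ is involutive. Finally, if $u\in T_\V$ then $u^p\in T_\F$ and $u^p(g)=0$, so $u^p\in T_\V$.
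\end{proof}

\part{Pull-back components of the space of foliations}

\section{Formal stability}

We return to the complex numbers, and deform the surface and the map one order at a time.

\subsection{Relative exactness}
The next definition and lemma adapt Bonnet's work \cite{Bon} on quasi-fibered polynomial maps.

\begin{dfn}
A rational map $\pi:\PP^n\dashrightarrow\So$ is a \emph{quasi-fibration} if there is an open set $U\subset\PP^n$, with complement of codimension at least two, such that $\pi:U\to\So$ is a flat surjective morphism and all but finitely many of its fibres are reduced and connected.
\end{dfn}

Such a map is smooth outside a set of codimension two, and its general fibre is irreducible. Preimages under $\pi$ are always taken in $U$.

\begin{lemma}\label{L:exact}
Let $\pi$ be a quasi-fibration, $B\subset\So$ an affine open set, and $g$ a rational function on $\PP^n$. If $dg\wedge\Theta_0$ is regular on $\pi^{-1}B$, then $g\in\OO(\pi^{-1}B)+\pi^*\C(S)$.
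\end{lemma}

\begin{proof}
Where $\pi$ is smooth, the derivatives of $g$ along the fibres are regular. So each polar component of $g$ in $\pi^{-1}B$ lies over an irreducible curve $C\subset B$. Let $x$ be a local equation of $C$, and let $k\geq1$ be the highest order of a pole of $g$ over $C$. On a general fibre over $C$ the function $x^kg$ is locally constant, hence constant. We can thus lower $k$ by subtracting from $g$ an element of $\pi^*\C(S)$. By induction there is $g_C\in\C(S)$ such that $g-\pi^*g_C$ is regular over the generic point of $C$.

Consequently, the function $\mathrm{pr}_1^*g-\mathrm{pr}_2^*g$ on $\pi^{-1}B\times_B\pi^{-1}B$ is regular over the complement of a finite subset of $B$. By flatness it is regular everywhere. It is a \v Cech cocycle for the faithfully flat cover $\pi^{-1}B\to B$ of an affine scheme. So it is the coboundary of some $g'\in\OO(\pi^{-1}B)$, and $g-g'$ descends to $S$.
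\end{proof}

We will also use the following theorem of Andr\'e \cite{And}, see \cite[Th\'eor\`eme 2.6]{CL}: \emph{a $1$-form on a smooth variety over a number field is exact if it is exact modulo almost every prime.}

The theorem extends to families. Let $A$ be a finitely generated domain of characteristic zero, $Y$ a smooth affine $A$-scheme, and $\gamma$ a closed relative $1$-form. If $\Car(\gamma)=0$ over all closed points of $\Spec A$ of large characteristic, then $\gamma$ is exact on the generic fibre. Indeed, over a dense open subset of $\Spec(A\otimes\mathbb Q)$ the relative de Rham cohomology is locally free and commutes with base change. By the theorem, the class of $\gamma$ vanishes at every closed point of this subset.

\subsection{Deforming the surface}
Put $T_k=\Spec\C[t]/(t^{k+1})$ and $U_k=U\times T_k$. The recursive construction of first integrals below is in the spirit of \cite{Fra}.

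\begin{thm}\label{T:formal}
Suppose that Assumption \ref{A:log} holds. Let $\pi$ be a quasi-fibration, let $\beta\in V_N$ be very general, and assume that $\dim W(\pi^*\beta)=1$. Let $\omega_t$ be the Taylor expansion of a branch of an algebraic curve in $\Fol$ through $\omega_0=\pi^*\beta$. Then there are compatible flat deformations $S_k$ of $\So$ over $T_k$, and compatible deformations $\pi_k:U_k\to S_k$, $N_k$, $\beta_k$ of $\pi$, $N$, $\beta$, such that
\[
\pi_k^*N_k\simeq\OO(d+2),\qquad \pi_k^*K_{S_k/T_k}\simeq\OO(\ell-d-2),\qquad \pi_k^*\beta_k=\omega_t \bmod t^{k+1}.
\]
\end{thm}

\begin{proof}
The coefficients of $\omega_t$ are algebraic power series, so they lie in $R[[t]]$ for some finitely generated ring $R$. As $R$ is smooth over $\Z$, each morphism $R\to\overline\kappa$ lifts to $\mathrm W_2(\overline\kappa)$. By Proposition \ref{P:general}, Proposition \ref{P:pclosed} applies for almost every $p$.

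\emph{Step 1: the subfoliation.}
The linear map $\Theta\mapsto\Theta\wedge\omega_t$ has a one-dimensional kernel at $t=0$. Its maximal minors vanish for almost every $p$, so they are zero. After we invert an element of $R$, its kernel is generated by a form $\Theta_t$ with coefficients in $R[[t]]$ that extends $\Theta_0$. For almost every $p$ this form defines a $p$-closed foliation of codimension two. Hence it is decomposable and integrable in characteristic zero too.

In general affine coordinates, the kernel of $\Theta_t$ is spanned by vector fields
\[
u_i=\partial_i+a_i\partial_1+b_i\partial_2,\qquad 3\le i\le n,\qquad a_i,b_i\in R[z,1/c][[t]],
\]
where $c$ is the coefficient of $dz_1\wedge dz_2$ in $\Theta_0$. Their brackets and $p$-th powers annihilate $z_3,\dots,z_n$. Since $R/pR$ is reduced, we get
\begin{equation}\label{E:nilp}
[u_i,u_j]=0,\qquad u_i^p\equiv0 \pmod p\quad\text{for large } p .
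\end{equation}

\emph{Step 2: first integrals.}
For $B\subset\So$ open, set
\[
\mathcal A_k(B)=\{f\in\OO(\pi^{-1}B\times T_k): df\wedge\Theta_t=0\}.
\]
We have $\mathcal A_0=\OO_{\So}$, because $\pi$ is faithfully flat with irreducible general fibre. We claim that $\mathcal A_k(B)\to\mathcal A_{k-1}(B)$ is surjective when $B$ is affine.

Lift an element of $\mathcal A_{k-1}(B)$ to $f\in\OO(\pi^{-1}B)[t]$, and enlarge $R$ so that $f$ is defined over it. Then $u_i(f)\equiv t^k\gamma_i$ modulo $t^{k+1}$, for some rational functions $\gamma_i$. On an affine open subset of the generic fibre of $\pi$, the functions $z_3,\dots,z_n$ are \'etale coordinates with dual vector fields $u_{i,0}=u_i|_{t=0}$. Applying \eqref{E:nilp} to $f$, we find that the relative form $\gamma=\sum_{i\ge3}\gamma_idz_i$ is closed, and that $u_{i,0}^{p-1}(\gamma_i)\equiv0$ modulo $p$. By \eqref{E:Cartier}, $\Car(\gamma)=0$ for large $p$.

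Andr\'e's theorem gives a rational function $g$ on $\PP^n$ with $u_{i,0}(g)=\gamma_i$ for all $i$. Thus
\[
d(f-t^kg)\wedge\Theta_t\equiv0\pmod{t^{k+1}}.
\]
In particular $dg\wedge\Theta_0$ is regular on $\pi^{-1}B$. By Lemma \ref{L:exact} we may take $g$ regular there, and the claim follows.

The kernel of $\mathcal A_k\to\mathcal A_{k-1}$ is $t^k\OO_{\So}$. So $S_k=(\So,\mathcal A_k)$ is a flat deformation of $\So$, and $\pi$ extends to a faithfully flat morphism $\pi_k:U_k\to S_k$.

\emph{Step 3: descent of the foliation.}
Let $x,y$ be local \'etale coordinates on $S_k$. Where $\pi$ is smooth, $\Theta_t$ is a unit multiple of $dx\wedge dy$. This gives the formula for $\pi_k^*K_{S_k/T_k}$ outside a set of codimension two, hence on $U_k$.

Let $Z\subset\So$ be the finite zero set of $\beta$. Since $\omega_t\wedge\Theta_t=0$, over a small open subset of $\So-Z$ we can write $\omega_t$ as a unit multiple of $dy+A\,dx$ with $A$ regular, possibly after exchanging $x$ and $y$. Integrability means that $dA\wedge dx\wedge dy=0$, that is, $A\in\mathcal A_k$. These local forms define $N_k$ and $\beta_k$ outside $Z$.

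Let $j$ be the inclusion of $S_k-Z$ in $S_k$. As $\pi^{-1}Z$ has codimension two, flat base change gives $\pi_k^*j_*N_k\simeq\OO(d+2)$. By faithful flatness $j_*N_k$ is invertible, and $\beta_k$ extends across $Z$.
\end{proof}

\section{Toric surfaces}

This section verifies the hypotheses of Theorem \ref{T:formal} for general maps to toric surfaces, and then identifies the deformations that it produces.

Let $S$ be a complete toric surface with torus $\mathbb T$ and characters $\chi^u$, $u\in\Z^2$. Let $v_1,\dots,v_m\in\Z^2$ be the primitive generators of its rays, in cyclic order. We assume that they generate $\Z^2$, which means that the class group is torsion-free. This holds when $S$ is smooth. In general, the maps below factor through the toric surface attached to the lattice generated by the $v_i$. Let $\So$ be the complement of the fixed points, and $D=\sum D_i$ the boundary.

Fix positive integers $e=(e_1,\dots,e_m)$ with $\sum e_iv_i=0$. Homogeneous polynomials $F_i$ of degrees $e_i$ define a map $\pi_F:\PP^n\dashrightarrow S$ by
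\[
\pi_F^*\chi^u=\prod F_i^{\langle u,v_i\rangle}.
\]
Let $K=\OO(\sum a_iD_i)$ be non-trivial, effective and without fixed components. Then $K$ is globally generated on $\So$, and
\[
N=\OO(D)\otimes K,\qquad \ell=\sum a_ie_i>0,\qquad d=\sum(a_i+1)e_i-2 .
\]
We denote by $\PB\subset\Fol$ the closure of the set of foliations $\pi_F^*\beta$, for general $F$ and general $\beta\in V_N$. It is irreducible.

\subsection{General maps}
Take $F$ general and write $\pi=\pi_F$. The divisor $H=\sum H_i$, where $H_i=\{F_i=0\}$, has simple normal crossings. On $U=\PP^n-\bigcup_{i<j}H_i\cap H_j$ the map $\pi$ is a morphism to $\So$, with $\pi^*D_i=H_i$. The pull-backs of the invariant $1$-forms of $\mathbb T$ define
\begin{equation}\label{E:log}
\OO^{2}\longrightarrow\Omega^1_{\PP^n}(\log H).
\end{equation}
Let $\Gamma$ be the degeneracy locus of this morphism. The map $\pi$ is smooth on $U-\Gamma$.

Consider the stratum where exactly the $F_i$ with $i\in I$ vanish. There, $\Gamma$ is the set of points at which $\sum_{j\notin I}v_j\otimes dF_j/F_j$ fails to map the tangent space of the stratum onto $\C^2/\langle v_i:i\in I\rangle$. The $1$-jets of the $F_j$ at a point can be prescribed freely. The usual dimension count therefore gives the following properties for general $F$.
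\begin{enumerate}
\item[(i)] $\dim\Gamma\le1$, and $d\pi$ does not vanish at any point of $\PP^n-H$.
\item[(ii)] $\Gamma\cap H$ is finite. Each of its points lies either on a single $H_i$, or on exactly two components $H_i,H_j$ with $v_i=-v_j$.
\item[(iii)] At a point of the second kind, $d(\pi^*\chi^u)\neq0$ for primitive $u\perp v_i$.
\end{enumerate}

\begin{lemma}\label{L:quasi}
The map $\pi$ is a quasi-fibration.
\end{lemma}

\begin{proof}
By (i), all non-empty fibres of $U\to\So$ have pure dimension $n-2$, so $\pi$ is flat. The fibres are Cohen--Macaulay, and all but finitely many are generically smooth, hence reduced. It remains to check surjectivity and connectedness.

Over $D_i$ the map is the pencil $\pi^*\chi^u$ on $H_i$, with $u\perp v_i$ primitive. By (ii), its members over $\C^*$ are reduced and have no component outside $U$. This gives surjectivity. If the pencil were composite, it would be composed with a self-map of $\PP^1$ unramified over $\C^*$. Then $\pi^*\chi^u|_{H_i}$ would be a proper power, whereas the integers $\langle u,v_j\rangle$ are coprime. So the general fibre over $D_i$ is irreducible.

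To study the fibres over $\mathbb T$, resolve $\pi$ by a sequence $\mu:Y\to\PP^n$ of blow-ups along strata. Let $f:Y\to S$ be the resulting morphism, and put $H_Y=\mu^{-1}(H)$. Then $\Omega^1_Y(\log H_Y)=\mu^*\Omega^1_{\PP^n}(\log H)$. Hence, on $f^{-1}(\mathbb T)-\mu^{-1}(\Gamma)$, the variety $Y$ and all the strata of $H_Y$ are smooth over $\mathbb T$.

The other points of $H_Y\cap f^{-1}(\mathbb T)$ lie over the finitely many points $b$ considered in (iii). Choose coordinates $(x,y)$ on $\mathbb T$ with $v_i=(0,1)$. Near $b$, the function $x$ is regular and $y$ is a unit multiple of $F_i/F_j$. Over a neighbourhood of $b$, the set $f^{-1}(\mathbb T)$ is open in the blow-up of $H_i\cap H_j$. It has coordinates $(w,y,z)$ with $y\neq 0$, in which $\mu(w,y,z)=(wy,w,z)$. Along the curve $w=z=0$ lying over $b$, the map $f$ is injective, and $\partial x/\partial w$ is an affine function of $y$. By (iii), $f$ is smooth at all the points of this curve but at most one.

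We conclude that $f^{-1}(q)\cap H_Y$ has dimension at most $n-3$ for every $q\in\mathbb T$, so $\pi^{-1}(q)\ne\emptyset$. Moreover, for all but finitely many $q$ this intersection lies in the smooth locus of $f^{-1}(q)$. Removing it then does not affect connectedness. It is thus enough to show that $f$ has connected fibres.

Over $\mathbb T$ the morphism $f$ is smooth in codimension one. By purity its Stein factorization is \'etale over $\mathbb T$, so it is an isogeny of tori. If this isogeny were non-trivial, $\pi^*\chi^u$ would be a proper power for some primitive $u$. This is again impossible.
\end{proof}

\begin{lemma}\label{L:unique}
For general $\beta\in V_N$ we have $\dim W(\pi^*\beta)=1$.
\end{lemma}

\begin{proof}
Put $\omega=\pi^*\beta$. As $V_N$ generates $\Omega^1\otimes N$ on $\mathbb T$, properties (i) and (ii) imply that $Z=\Gamma\cap\sing(\omega)$ is finite. Let $\mathcal Q$ be the cokernel of \eqref{E:log}. The form $\omega$ lies in the image of $\OO(d+2)^2$, since this holds outside $\Gamma$.

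Outside $\sing(\omega)$, an element $\Theta\in W(\omega)$ is locally of the form $\omega\wedge\sigma$. The forms $\sigma$ glue to a section of $\mathcal Q(-\ell)$. This section extends to $\PP^n-Z$, because $\mathcal Q$ is locally free outside $\Gamma$. As $H^1(\PP^n-Z,\OO(-\ell))=0$, it lifts to $H^0(\Omega^1_{\PP^n}(\log H)(-\ell))$. This space is zero by the residue sequence. So $\sigma$ vanishes on the fibres of $\pi$, and $\Theta$ is a rational multiple of $\Theta_0$. Since $\Theta_0$ has no codimension one zeros, the multiple is constant.
\end{proof}

\begin{lemma}\label{L:injective}
For $\mathcal E=\OO_S$ and for $\mathcal E=T_S$, the map $H^1(\So,\mathcal E)\to H^1(U,\pi^*\mathcal E)$ is injective.
\end{lemma}

\begin{proof}
Let $\xi$ be in the kernel. We first show that $\xi$ vanishes on each open set $S^i=\mathbb T\cup D_{i-1}\cup D_i\cup D_{i+1}\subset\So$. Let $A$ be the complement of the three axes in $\C^3$. The vectors $v_{i-1},v_i,v_{i+1}$ define a monomial map $q:A\to S^i$, which is a torsor under a diagonalizable group. So $H^1(S^i,\mathcal E)$ is a direct summand of $H^1(A,q^*\mathcal E)$. The latter is a graded module over $\OO(\C^3)$, hence it injects into its localization at the origin.

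Let $b$ be a general point of $H_{i-1}\cap H_i\cap H_{i+1}$. Over $\widehat\OO_{\PP^n,b}$, the map $\pi$ is the composition of $q$ with a map to $\C^3$ given by unit multiples of $F_{i-1},F_i,F_{i+1}$. The corresponding homomorphism $\OO_{\C^3,0}\to\widehat\OO_{\PP^n,b}$ is faithfully flat. By flat base change, $\xi|_{S^i}=0$.

Now $H^1(\So,\mathcal E)$ is the cokernel of
\[
H^0(\mathbb T,\mathcal E)\longrightarrow\bigoplus_i H^0(\mathbb T,\mathcal E)/H^0(\mathbb T\cup D_i,\mathcal E),
\]
and similarly for $S^i$. For $\mathcal E=T_S$, the component of $\xi$ of weight $u$ is thus represented by affine subspaces $L_i\subset\C^2$. Here $L_i$ is the whole plane if $\langle u,v_i\rangle\ge0$, a line parallel to $v_i$ if $\langle u,v_i\rangle=-1$, and a point otherwise. The component vanishes exactly when the $L_i$ have a common point.

We have shown that any three consecutive $L_i$ meet. The indices with $\langle u,v_i\rangle<0$ form an interval, and two consecutive $L_i$ in this interval share at most one point. Hence all the $L_i$ meet. The argument for $\OO_S$ is the same, with each $L_i$ equal to $\C$ or to a point.
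\end{proof}

\subsection{Integrating factors}
Call $K$ \emph{symmetric} if some non-trivial one-parameter subgroup of $\mathbb T$ acts trivially on $\PP V_N$. Equivalently, the weights of $\mathbb T$ on $V_N$ lie on an affine line. A nef and big Cartier class is never symmetric.

\begin{lemma}\label{L:factor}
If $K$ is symmetric, then a general $\beta\in V_N$ has an integrating factor with reduced divisor. Otherwise, some element of $V_N$ has no integrating factor.
\end{lemma}

\begin{proof}
The space $H^0(K)$ is spanned by the $\chi^u$ with $u$ in the polygon $P$ defined by the inequalities $\langle u,v_i\rangle\ge-a_i$. It has dimension at least two. After translating $P$ and changing coordinates, we may assume that it contains $1$ and $x$. In particular all $a_i\geq0$. The space $V_N=H^0(T_S\otimes K)$ is spanned by vector fields $\chi^u\zeta$ with $\zeta\in\operatorname{Lie}\mathbb T$. For each of them, either $u\in P$ and $\zeta$ is arbitrary, or $\zeta=v_i$ and $\langle u,v_i\rangle=-a_i-1$ for some $i$.

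If $K$ is symmetric, all these $\chi^u$ are powers of $x$. Then $y\partial_y$ is an infinitesimal symmetry of every $\beta$, so $\beta(y\partial_y)$ is an integrating factor whenever it is non-zero. Let $s$ be an equation of $D$. For $\beta=s\phi\,dy/y$ with $\phi\in H^0(K)$ general, this factor is $s\phi$, which is reduced. So it is reduced for general $\beta$.

Otherwise $V_N$ contains some $\chi^u\zeta$ with $u=(j,l)$, $l\ne0$ and $\langle u,\zeta\rangle\neq0$. We may assume $l>0$. Take $c\notin\mathbb Q$ and
\[
v=x\partial_x+(c+x)y\partial_y+\chi^u\zeta\in V_N .
\]
An integrating factor would give a non-zero Laurent polynomial $g=\sum g_i(x)y^i$ with $v(g)=\langle u,\zeta\rangle\chi^ug$. For $i\neq0$, the operator $x\partial_x+i(c+x)$ sends every non-zero Laurent polynomial in $x$ to one with at least two terms. Looking at the lowest power of $y$ in $g$, we see that it is $y^0$ and that $g_0$ is a non-zero constant. The coefficient of $y^l$ then gives
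\[
xg_l'+l(c+x)g_l=\langle u,\zeta\rangle g_0\,x^j,
\]
which is impossible.
\end{proof}

\subsection{Irreducible components}
The next statement contains the theorem of \cite{CLE} on pull-backs from $\PP^2$, as well as \cite[Theorems 11.9 and 11.10]{MP}.

\begin{thm}\label{T:toric}
Let $S$ be a complete toric surface with torsion-free class group, and let $K=\OO(\sum a_iD_i)$ be a non-trivial effective class without fixed components. Let $n\ge3$, let $e_1,\dots,e_m$ be positive integers with $\sum e_iv_i=0$, and put $d=\sum(a_i+1)e_i-2$. Then $\PB$ is an irreducible component of $\Fol$ if, and only if, $K$ is not symmetric.
\end{thm}

\begin{proof}
Suppose that $K$ is symmetric. By Lemma \ref{L:factor}, a general member of $\PB$ is defined by a closed form with simple poles along a divisor of degree $d+2$. So $\PB$ lies in the closure of the family of all logarithmic foliations with some fixed degrees of polar components. For a general member $\F$ of that family, $W(\omega)=H^0(\Omega^1_\F(-\ell))$ is zero by \cite[Proposition 10.6]{MP}. On the other hand $W(\omega)\ne0$ on all of $\PB$. Hence $\PB$ is not a component.

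Suppose now that $K$ is not symmetric. By Lemmas \ref{L:quasi}, \ref{L:unique} and \ref{L:factor}, Theorem \ref{T:formal} applies, with $M=K$, to every algebraic curve $\omega_t$ through $\pi_F^*\beta$ when $F$ is general and $\beta$ is very general. We show by induction on $k$ that $S_k=\So\times T_k$, that $\pi_k=\pi_{F^{(k)}}$ for polynomials $F_i^{(k)}$ over $T_k$, and that $N_k\simeq N$, compatibly with the previous step. All regular functions on $U_k$ come from $T_k$. In particular the kernel of $\Pic(U_k)\to\Pic(U_{k-1})$ is $H^1(U,\OO)$.

\emph{The surface.} Any lift of $F^{(k-1)}$ defines an extension $U_k\to\So\times T_k$ of $\pi_{k-1}$, and $\pi_k:U_k\to S_k$ is another extension. So the class of $S_k$ in $H^1(\So,T_S)$ vanishes in $H^1(U,\pi^*T_S)$. By Lemma \ref{L:injective}, the trivialization of $S_{k-1}$ extends to $S_k$.

\emph{The map.} Let $c_i\in H^1(U,\OO)$ be the class of $\pi_k^*\OO(D_i)\otimes\OO(-e_i)$. The divisors of characters are principal, and Theorem \ref{T:formal} gives $\pi_k^*\OO(D)\simeq\OO(\sum e_i)$. Therefore
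\[
\sum_i c_i\otimes v_i=0,\qquad\sum_i c_i=0 .
\]
Restrict these classes to the punctured spectrum of the local ring at the generic point of $H_i\cap H_j$. There $c_l=0$ for $l\ne i,j$, since $\pi_k^*D_l$ is empty. As $v_i\neq v_j$, the two relations give $c_i=c_j=0$ as well. Consequently every $c_l$ extends to an open subset of $\PP^n$ whose complement has codimension at least three. On such a set $H^1(\OO)=0$, so all the $c_l$ vanish.

The divisors $\pi_k^*D_i$ are thus cut out by polynomials $F_i^{(k)}$ of degrees $e_i$, which we can take to extend $F_i^{(k-1)}$. The quotients $\pi_k^*\chi^u/\pi_{F^{(k)}}^*\chi^u$ are units on $U_k$, hence constants congruent to $1$ modulo $t^k$. They can be absorbed in the $F_i^{(k)}$.

\emph{The normal bundle.} We now know that $\pi_k^*(N_k\otimes N^{-1})$ is trivial. Lemma \ref{L:injective} for $\OO_S$ gives $N_k\simeq N$.

Passing to the limit, we get $\omega_t=\pi_{F_t}^*\beta_t$, with $F_t$ defined over $\C[[t]]$ and $\beta_t\in V_N[[t]]$. So every irreducible curve in $\Fol$ through $\pi_F^*\beta$ is contained in $\PB$. It follows that $\PB$ is the only irreducible component through this point.
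\end{proof}

Apart from the two rulings, every foliation on $\PP^1\times\PP^1$ has normal bundle $\OO(a,b)$ with $a,b\ge2$. The components with $e=f=1$ below are those of \cite[Theorem 11.9]{MP}.

\begin{cor}\label{C:P1P1}
Let $n\ge3$, $a,b\ge2$ and $e,f\ge1$. Consider the pull-backs of the foliations on $\PP^1\times\PP^1$ with normal bundle $\OO(a,b)$ under general maps
\[
((F_0:F_1),(G_0:G_1)),\qquad \deg F_i=e,\quad\deg G_i=f .
\]
Their closure is an irreducible component of $\mathsf{Fol}_{ae+bf-2}(\PP^n)$ if, and only if, $(a,b)\neq(2,2)$.
\end{cor}

\begin{proof}
Here $K=\OO(a-2,b-2)$. For a monomial $\phi\in H^0(K)$, the weights of $\phi\partial_x$, $\phi x\partial_x$ and $\phi\partial_y$ are not collinear. So Theorem \ref{T:toric} applies when $(a,b)\ne(2,2)$.

If $(a,b)=(2,2)$, the general foliation is given by $\lambda\,dx/x+\mu\,dy/y$ in suitable coordinates. Its pull-back is logarithmic, with polar components of degrees $(e,e,f,f)$ and residues $(\lambda,-\lambda,\mu,-\mu)$. These foliations have codimension one among the logarithmic foliations of that type.
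\end{proof}

\section{Arbitrary rational surfaces}

In this last section $S=\So$ is smooth, and no genericity is required of the map. By a \emph{deformation} of $(S,\pi,\G)$ we mean another member of an algebraic family of such triples over a connected base. In such a family the surfaces are smooth subvarieties of a projective space, and the maps are given by polynomials of a fixed degree without common factor.

\begin{thm}\label{T:general}
Every smooth projective rational surface $S$ carries a line bundle $K_0$ with the following property. Suppose that $K\otimes K_0^{-1}$ is nef. Let $\pi:\PP^n\dashrightarrow S$, $n\ge3$, be any quasi-fibration, and let $\G$ be a general foliation on $S$ with canonical bundle $K$. Then the general member of every irreducible component of $\Fol$ containing $\pi^*\G$ is of the form $\pi'^*\G'$, where $(S',\pi',\G')$ is a deformation of $(S,\pi,\G)$.

If $S$ is toric, the conclusion holds whenever $K$ is ample and $K\otimes K_S$ is effective.
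\end{thm}

\begin{proof}
Choose very ample line bundles generating $\Pic(S)$, and let $D$ be the union of sufficiently many general members of each of their linear systems. Then Items (1) and (2) of Assumption \ref{A:log} hold. By \cite{Jou} there are foliations on $\PP^2$ without invariant algebraic curves, and these are not defined by closed rational $1$-forms. Transport one of them to $S$, and let $N_1$ be its normal bundle.

Take $K_0$ so ample that, whenever $K\otimes K_0^{-1}$ is nef, the bundles $K$, $N(-D)$, $N\otimes N_1^{-1}$ and $K\otimes K_S$ are ample and globally generated. This is possible by Kodaira vanishing and Castelnuovo--Mumford regularity. Assumption \ref{A:log} then holds. In the toric case it follows instead from Lemma \ref{L:factor}.

Let $\omega=\pi^*\beta$ define $\pi^*\G$, and let $\Theta\in W(\omega)$. Outside $\sing(\omega)$ write locally $\Theta=\omega\wedge\sigma$. The forms $\sigma\wedge\Theta_0$ glue to a section of $\Omega^3_{\PP^n}\otimes\pi^*(K\otimes K_S)^{-1}$, which must vanish. So $\Theta$ is a multiple of $\Theta_0$, and $\dim W(\omega)=1$.

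For general $\G$, the components through $\pi^*\G$ are those containing the pull-backs of all the general elements of $V_N$. We may therefore assume $\G$ very general, and apply Theorem \ref{T:formal} to an irreducible curve $C\subset\Fol$ through $\pi^*\G$. The bundles $K_{S_k/T_k}\otimes N_k$ are ample. By Grothendieck's existence theorem, $(S_k,N_k,\beta_k)$ comes from a smooth projective foliated surface over $\C[[t]]$. Embed it by the $r$-th power of the canonical bundle of the foliation, for large $r$. The coordinates pull back to sections of $\OO(r\ell)$ on each $U_k$, that is, to polynomials. Hence the $\pi_k$ come from a rational map over $\C[[t]]$.

These data are defined over a finitely generated $\C$-subalgebra of $\C[[t]]$, whose spectrum dominates $C$ and contains the point $t=0$. Thus the set $Z$ of pull-backs under deformations of $(S,\pi,\G)$ contains all but finitely many points of $C$.

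Finally, let $\Sigma$ be a component through $\pi^*\G$. Every point of $\Sigma$ is joined to $\pi^*\G$ by an irreducible curve in $\Sigma$. So $Z\cap\Sigma$ is not contained in a countable union of proper closed subsets of $\Sigma$. As $Z$ is a countable union of constructible sets, it contains a dense open subset of $\Sigma$.
\end{proof}

\begin{ex}
Theorem \ref{T:general} applies to non-toric surfaces of arbitrarily large Picard number. Let $S$ be the blow-up of $\PP^2$ at distinct points $[q_1],\dots,[q_r]$, not all on a line. The formula
\[
(x_1:\dots:x_r:y_1:\dots:y_r)\longmapsto\Big[\sum_i \frac{x_i}{y_i}\,q_i\Big]
\]
defines a quasi-fibration $\PP^{2r-1}\dashrightarrow S$. Indeed, remove the sets $\{y_i=y_j=0\}$ and $\{x_i=y_i=0\}$, and the closures of the sets where the sum is a multiple of some $q_i$. All of them have codimension two. What remains maps smoothly onto $S$ with irreducible fibres, and $\{y_i=0\}$ is the preimage of the $i$-th exceptional curve.
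\end{ex}

\end{document}
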